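\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,bm,fullpage,hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator\supp{supp}
\DeclareMathOperator\id{id}
\newcommand\ZZ{\mathbb Z}
\newcommand\kk{\Bbbk}
\newcommand\cO{\mathcal O}
\newcommand\cX{\mathcal X}
\newcommand\cnt{\mathcal Z}
\newcommand\fra{\mathfrak a}
\newcommand\frm{\mathfrak m}
\newcommand\frn{\mathfrak n}
\newcommand\be{\mathbf e}
\newcommand\bp{\mathbf p}
\newcommand\bt{\mathbf t}
\newcommand\bzero{\mathbf 0}
\newcommand{\bsigma}{{\bm{\sigma}}}
\newcommand{\balpha}{{\bm{\alpha}}}
\newcommand{\bbeta}{{\bm{\beta}}}
\newcommand{\bgamma}{{\bm{\gamma}}}

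\title{Simplicity of Bell--Rogalski algebras without localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the simplicity criterion of Gaddis, Rosso, and Won for Bell--Rogalski algebras of rank $n$. We also shorten their classification of simple weight modules, prove their conjecture on a checkable form of the criterion, and show that the criterion holds over every commutative base ring.
\end{abstract}

\maketitle

\section{Introduction}

Many simple rings, beginning with the Weyl algebras in characteristic zero, are $\ZZ^n$-graded with a commutative ring in degree zero. Simplicity criteria for generalized Weyl algebras were found by Jordan \cite{Jor} and Bavula \cite{Bav}. Hartwig and \"Oinert used Ore localization to treat \emph{twisted generalized Weyl algebras} (TGWAs) \cite{HO}. For an arbitrary unital ring graded by a hypercentral group, Jespers showed that simplicity amounts to graded simplicity together with the center being a field \cite{Jes}. Nystedt and \"Oinert later gave another proof of this \cite{NO}.

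Bell and Rogalski built $\ZZ$-graded simple rings from an automorphism and a pair of ideals \cite{BR}. Gaddis, Rosso, and Won extended the construction to rank $n$ and determined when the resulting \emph{BR algebras} are simple, over a commutative noetherian domain \cite[Theorem 5.10]{GRW}. Their proof follows \cite{HO}. It constructs an Ore set, identifies the localization, and compares the ideals and centers of the two rings, in eight preparatory results. The purpose of this paper is to prove their theorem directly.

In Section \ref{sec.defn}, we recall the construction and compute the product of two opposite graded components. In Section \ref{sec.weight}, we use this to reprove the other principal result of \cite{GRW}, the classification of simple weight modules on a torsion-free orbit (Theorem \ref{thm.weight}). One cyclic module gives existence, uniqueness, and the support, so no bases or bounds on weight spaces are required.

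Section \ref{sec.simplicity} opens with the simplicity criterion (Theorem \ref{thm.simple}). The proof takes one paragraph in each direction and needs only Definition \ref{def.BR}. It shortens the minimal support argument of \cite{NO} and runs it inside the BR algebra itself (see Remark \ref{rmk.compare}). We then obtain three further results which, to our knowledge, are new:
\begin{itemize}
\item The first condition of the criterion can be replaced by a comaximality condition in the base ring, as conjectured in \cite[Section 5]{GRW} (Theorem \ref{thm.lonely}).
\item A BR algebra is simple exactly when this comaximality condition holds and the ambient skew Laurent ring is simple (Corollary \ref{cor.simple}).
\item The base ring need be neither noetherian nor a domain (Proposition \ref{prop.general}).
\end{itemize}
References to earlier work are for credit and comparison. None of the proofs depends on them.

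\section{Definitions and initial results}
\label{sec.defn}

Fix a field $\kk$, a nonzero commutative unital $\kk$-algebra $R$, and commuting $\kk$-algebra automorphisms $\sigma_1,\dots,\sigma_n$ of $R$. Write $[n]=\{1,\dots,n\}$, and let $\be_1,\dots,\be_n$ be the standard basis of $\ZZ^n$. Given scalars $p_{ij}=p_{ji}^{-1}\in\kk^\times$, the skew Laurent ring $A=R_\bp[\bt^{\pm1};\bsigma]$ is obtained by adjoining to $R$ units $t_1,\dots,t_n$ with
\[ t_ir=\sigma_i(r)t_i,\qquad t_jt_i=p_{ij}t_it_j\qquad(r\in R,\ i\ne j). \]
For $\balpha\in\ZZ^n$, put $\bt^\balpha=t_1^{\alpha_1}\cdots t_n^{\alpha_n}$ and $\bsigma^\balpha=\sigma_1^{\alpha_1}\cdots\sigma_n^{\alpha_n}$. The $\bt^\balpha$ form an $R$-basis of $A$, and $\bt^\balpha\bt^\bbeta\in\kk^\times\bt^{\balpha+\bbeta}$. For integers $a,b$, let
\[ \langle a,b\rangle=\{\ell\in\ZZ\mid\min(a,b)\le\ell<\max(a,b)\}. \]

\begin{definition}[{\cite[Definitions 2.2 and 2.3]{GRW}}]\label{def.BR}
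For each $i\in[n]$, let $H_i,J_i$ be ideals of $R$ with $\sigma_j(H_i)=H_i$ and $\sigma_j(J_i)=J_i$ whenever $j\ne i$. Set
\[
I_i(a,b)=\begin{cases}
\prod_{\ell\in\langle a,b\rangle}\sigma_i^\ell(J_i)&\text{if }a\le b,\\
\prod_{\ell\in\langle a,b\rangle}\sigma_i^\ell(H_i)&\text{if }a>b,
\end{cases}
\qquad\qquad I^{(\balpha)}=\prod_{i=1}^n I_i(0,\alpha_i),
\]
where an empty product is $R$. Assume that $I_i(0,k)\ne0$ for all $i\in[n]$ and $k\in\ZZ$. The \emph{BR algebra} of these data is
\[ B=\bigoplus_{\balpha\in\ZZ^n}B_\balpha\subseteq A,\qquad B_\balpha=I^{(\balpha)}\bt^\balpha. \]
\end{definition}

The invariance of $H_i$ and $J_i$ gives
\begin{equation}\label{eq.mult}
B_\balpha B_\bbeta=\Big(\prod_{i=1}^n I_i(0,\alpha_i)\,I_i(\alpha_i,\alpha_i+\beta_i)\Big)\bt^{\balpha+\bbeta}.
\end{equation}
Each factor of $I_i(0,b)$ occurs in $I_i(0,a)$ or in $I_i(a,b)$. So $B_\balpha B_\bbeta\subseteq B_{\balpha+\bbeta}$, and $B$ is a graded subalgebra of $A$ with $B_\bzero=R$. Moreover, for every ideal $\fra$ of $R$,
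\begin{equation}\label{eq.move}
B_\balpha\fra=\bsigma^\balpha(\fra)B_\balpha.
\end{equation}

The next formula also appears in the proof of \cite[Lemma 3.5]{GRW}.

\begin{lemma}\label{lem.D}
The ideal $D_\balpha:=B_\balpha B_{-\balpha}$ of $R$ is given by
\[ D_\balpha=\prod_{i=1}^n\ \prod_{\ell\in\langle0,\alpha_i\rangle}\sigma_i^\ell(H_iJ_i). \]
\end{lemma}
\begin{proof}
Take $\bbeta=-\balpha$ in \eqref{eq.mult}.
\end{proof}

\section{Weight modules}
\label{sec.weight}

A left $B$-module $M$ is a \emph{weight module} if it is the direct sum of its \emph{weight spaces} $M_\frm=\{v\in M\mid\frm v=0\}$, where $\frm$ runs over the maximal ideals of $R$. Its \emph{support} $\supp(M)$ consists of the $\frm$ with $M_\frm\ne0$. By the Chinese remainder theorem, a submodule of a weight module contains the weight components of each of its elements.

Let $\cO$ be a \emph{torsion-free orbit} of maximal ideals. This means that, for $\frm\in\cO$, the map $\balpha\mapsto\bsigma^\balpha(\frm)$ is a bijection $\ZZ^n\to\cO$. An ideal $\frn\in\cO$ is an \emph{$i$-break} if $H_iJ_i\subseteq\sigma_i(\frn)$. Thus $\bsigma^\balpha(\frm)$ is an $i$-break exactly when $\alpha_i$ belongs to
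\[ T_i=\{\ell\in\ZZ\mid\sigma_i^{-\ell-1}(H_iJ_i)\subseteq\frm\}. \]
Divide the $i$th copy of $\ZZ$ into intervals by cutting between $\ell$ and $\ell+1$ for every $\ell\in T_i$. The products of these intervals partition $\ZZ^n$, and hence $\cO$, into sets that we call \emph{boxes}. The cuts are determined by the breaks, so the partition of $\cO$ does not depend on $\frm$.

To match the notation of \cite{GRW}, label each interval by the hyperplane of $i$-breaks at its upper end, or by $\infty_i$ if it is unbounded above. The labels form the set denoted there by $\overline\beta'_i$. The boxes are then indexed by $\prod_i\overline\beta'_i$, and the box with label $([\frn_1],\dots,[\frn_n])$ is $\{\frn\in\cO\mid[\frn_i]^-\prec_i\frn\preceq_i[\frn_i]\text{ for all }i\}$. The following is therefore \cite[Theorem 3.9]{GRW}.

\begin{theorem}\label{thm.weight}
The map $M\mapsto\supp(M)$ is a bijection from the isomorphism classes of simple weight modules with support in $\cO$ to the boxes of $\cO$.
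\end{theorem}
\begin{proof}
Let $\frm\in\cO$ and $N=B/B\frm=\bigoplus_\balpha B_\balpha/B_\balpha\frm$. By \eqref{eq.move}, the summand $N_\balpha$ is killed by $\bsigma^\balpha(\frm)$. These maximal ideals are distinct, so the $N_\balpha$ are the weight spaces of $N$ and every submodule is graded. Since $N_\bzero=R/\frm$ is a simple $R$-module generating $N$, all proper submodules lie in $\bigoplus_{\balpha\ne\bzero}N_\balpha$. Hence $N$ has a unique simple quotient $L=\bigoplus_\balpha B_\balpha v$, where $v\ne0$ is the image of $1$. Any simple module $M$ with $M_\frm\ne0$ is a quotient of $N$, so it is isomorphic to $L$.

It remains to show that $\supp(L)$ is the box containing $\frm$. If $B_\balpha v\ne0$, then it generates $L$, and in degree $\bzero$ this says that $B_{-\balpha}B_\balpha v=Rv$. Therefore
\[ B_\balpha v\ne0\iff D_{-\balpha}v\ne0\iff D_{-\balpha}\not\subseteq\frm. \]
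By Lemma \ref{lem.D}, $D_{-\balpha}$ is the product of the ideals $\sigma_i^{-\ell-1}(H_iJ_i)$ with $i\in[n]$ and $\ell\in\langle0,\alpha_i\rangle$. As $\frm$ is prime, the last condition holds if and only if $T_i\cap\langle0,\alpha_i\rangle=\emptyset$ for all $i$. This says that no cut separates $\balpha$ from $\bzero$.
\end{proof}

\begin{remark}
Recovering a simple module from one weight space is a standard idea; see \cite[Theorem 18]{DFO} and, for TGWAs, \cite[Proposition 7.2]{MPT} and \cite{Har}. The module $N$ is used in \cite[Lemma 3.8]{GRW} to prove existence. The saving here comes from using it for the rest of the theorem as well.
\end{remark}

\section{A simplicity criterion}
\label{sec.simplicity}

Until Proposition \ref{prop.general}, let $R$ be a commutative domain, not necessarily noetherian. We use this assumption only through the following fact:
\begin{equation}\label{eq.faithful}
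xB_\bbeta\ne0\quad\text{for all nonzero homogeneous $x\in A$ and all $\bbeta\in\ZZ^n$.}
\end{equation}
It holds because $r\bt^\balpha B_\bbeta=r\bsigma^\balpha(I^{(\bbeta)})\bt^{\balpha+\bbeta}$ and $I^{(\bbeta)}$ is a product of nonzero ideals.

Let $\Gamma$ be the group generated by $\sigma_1,\dots,\sigma_n$. The ring $R$ is \emph{$\Gamma$-simple} if its only $\Gamma$-invariant ideals are $0$ and $R$. Let $\cX$ consist of $1$ and the nonzero homogeneous elements of $B$ with degree in $\ZZ_{\ge0}^n\setminus\{\bzero\}$. We write $\cnt(B)$ for the center of $B$. For $b\in B$, we write $b_\balpha$ for its component in $B_\balpha$ and set $\supp(b)=\{\balpha\mid b_\balpha\ne0\}$.

For noetherian $R$, the next result is \cite[Theorem 5.10]{GRW}.

\begin{theorem}\label{thm.simple}
Simplicity of $B$ is equivalent to the following three conditions taken together:
\begin{enumerate}
\item $BxB=B$ for every $x\in\cX$;
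\item $R$ is $\Gamma$-simple;
\item $\cnt(B)\subseteq R$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume the conditions, and let $K$ be a nonzero ideal of $B$. Choose $0\ne b\in K$ with $|\supp(b)|$ minimal. Multiplying by a homogeneous element does not increase this number, so by \eqref{eq.faithful} we may assume that $b_{\be_1}\ne0$. By (1), we have $1=\sum_ju_jb_{\be_1}v_j$ with $u_j,v_j\in B$ homogeneous. After discarding the terms of nonzero degree, $\deg u_j+\deg v_j=-\be_1$ for all $j$. Put
\[ c=\sum_ju_jbv_j\in K,\qquad\text{so that}\qquad c_\balpha=\sum_ju_jb_{\balpha+\be_1}v_j. \]
Then $c_\bzero=1$ and $|\supp(c)|\le|\supp(b)|$. For homogeneous $y\in B$, the element $cy-yc=\sum_{\balpha\ne\bzero}(c_\balpha y-yc_\balpha)$ of $K$ has fewer nonzero components than $b$, so it is zero. Thus $c$ is central, and (3) gives $c=c_\bzero=1$. Hence $K=B$.

Conversely, let $B$ be simple. Then (1) is immediate. If $\fra$ is a nonzero $\Gamma$-invariant ideal of $R$, then by \eqref{eq.move}, $\fra B=B\fra$ is a nonzero ideal of $B$ with degree zero part $\fra$. So $\fra=R$, proving (2). The center is graded, so if (3) fails, there is a nonzero central homogeneous element $z$ of degree $\balpha\ne\bzero$. By simplicity, $z$ and $1-z$ are units. Give $\ZZ^n$ the lexicographic order or its reverse, so that $\balpha$ is positive. Let $w'$ and $w''$ be the lowest and highest nonzero components of $w=(1-z)^{-1}$. Then $w'$ and $-zw''$ are nonzero components of $(1-z)w=1$ in different degrees, a contradiction.
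\end{proof}

\begin{remark}\label{rmk.compare}
The first paragraph does not use (2), so over a domain that condition is redundant. Localization can be avoided because, by \eqref{eq.faithful}, condition (1) already says that $B$ is graded simple. This places the theorem in the setting of Jespers' result \cite{Jes}.

Finding a central element by minimizing supports is not new: it is done in \cite[Lemma 3]{NO} and, in the localized ring, in \cite[Section 7]{HO} and \cite[Lemmas 5.5 and 5.6]{GRW}. To arrange that $c_\bzero=1$, both \cite{NO} and \cite{GRW} construct an auxiliary ideal of degree zero coefficients and prove that it is the unit ideal. We replace that step by the single substitution $c=\sum u_jbv_j$, borrowed from the classical proof that the tensor product of a central simple algebra and a simple algebra is simple. The second paragraph of the proof condenses \cite[Lemmas 5.8 and 5.9]{GRW}.
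\end{remark}

We next express condition (1) in terms of the ideals $H_i$ and $J_i$, using the terminology of \cite{BR}.

\begin{definition}
The algebra $B$ is \emph{lonely} if $H_iJ_i+\sigma_i^k(H_iJ_i)=R$ for all $i\in[n]$ and $k>0$.
\end{definition}

Conditions (b) and (c) below are shown to be equivalent in \cite[Lemma 5.11]{GRW}, and it is conjectured just before that lemma that they can replace (a) in the criterion. In rank one, the identity $D_{k\be_i}+D_{-k\be_i}=R$ that ends our proof is \cite[Lemma 2.10(3)]{BR}. For TGWAs of type $(A_1)^n$, the corresponding criterion is \cite[Theorem 7.20]{HO}.

\begin{theorem}\label{thm.lonely}
If $R$ is $\Gamma$-simple, then these conditions are equivalent:
\begin{enumerate}
\item[(a)] $BxB=B$ for every $x\in\cX$;
\item[(b)] $BB_{k\be_i}B=B$ for all $i\in[n]$ and $k>0$;
\item[(c)] $B$ is lonely.
\end{enumerate}
\end{theorem}
\begin{proof}
(a)$\Rightarrow$(b). This holds because $B_{k\be_i}\ne0$.

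(b)$\Rightarrow$(c). In degree zero, (b) reads $R=\sum_\balpha B_\balpha B_{k\be_i}B_{-\balpha-k\be_i}$. Each summand lies in both $D_\balpha$ and $D_{\balpha+k\be_i}$. By Lemma \ref{lem.D},
\[ D_\balpha\subseteq\sigma_i^{-1}(H_iJ_i)\ \text{ if }\alpha_i<0,\qquad
D_{\balpha+k\be_i}\subseteq\sigma_i^{k-1}(H_iJ_i)\ \text{ if }\alpha_i\ge0. \]
So $R=\sigma_i^{-1}(H_iJ_i)+\sigma_i^{k-1}(H_iJ_i)$, and applying $\sigma_i$ gives (c).

(c)$\Rightarrow$(a). Let $x\in\cX$ and $\fra=BxB\cap R$. By \eqref{eq.faithful}, $\fra\ne0$, so the $\Gamma$-invariant ideal $\sum_\balpha\bsigma^\balpha(\fra)$ contains $1$. Finitely many summands suffice, so
\[ \sum_{\balpha\in Q}\bsigma^\balpha(\fra)=R \]
for some cube $Q\subseteq\ZZ^n$ of side length $k>0$. Applying elements of $\Gamma$ shows that the same holds for every translate of $Q$.

Given $\bgamma\in\{-k,k\}^n$, take $Q$ to be the translate with opposite corners $\bzero$ and $\bgamma$. Lemma \ref{lem.D} gives $D_\bgamma\subseteq D_\balpha$ for all $\balpha\in Q$. Using \eqref{eq.move}, we obtain
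\[ D_\bgamma=\sum_{\balpha\in Q}\bsigma^\balpha(\fra)D_\bgamma
\subseteq\sum_{\balpha\in Q}\bsigma^\balpha(\fra)D_\balpha
=\sum_{\balpha\in Q}B_\balpha\fra B_{-\balpha}\subseteq\fra. \]
Since $D_\bgamma=\prod_iD_{\gamma_i\be_i}$, summing over the $2^n$ choices of $\bgamma$ yields
\[ \prod_{i=1}^n\big(D_{k\be_i}+D_{-k\be_i}\big)\subseteq\fra. \]
Here $D_{k\be_i}$ is a product of ideals $\sigma_i^\ell(H_iJ_i)$ with $\ell\ge0$, and $D_{-k\be_i}$ is a product of such ideals with $\ell<0$. By (c), no maximal ideal contains both products. So $D_{k\be_i}+D_{-k\be_i}=R$ for every $i$, and $1\in\fra$.
\end{proof}

The hypothesis on $R$ cannot be omitted. For $R=\kk[u]$, $n=1$, $\sigma_1=\id$, and $H_1=J_1=R$, the algebra $B=\kk[u,t_1^{\pm1}]$ is lonely, but $ut_1\in\cX$ generates a proper ideal.

\begin{corollary}\label{cor.simple}
These conditions are equivalent:
\begin{enumerate}
\item[(a)] $B$ is simple;
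\item[(b)] $B$ is lonely, $R$ is $\Gamma$-simple, and $\cnt(B)\subseteq R$;
\item[(c)] $B$ is lonely and $A=R_\bp[\bt^{\pm1};\bsigma]$ is simple.
\end{enumerate}
\end{corollary}
\begin{proof}
Theorems \ref{thm.simple} and \ref{thm.lonely} give (a)$\Leftrightarrow$(b). The ring $A$ is itself a lonely BR algebra, with all $H_i=J_i=R$. So $A$ is simple if and only if $R$ is $\Gamma$-simple and $\cnt(A)\subseteq R$. It now suffices to show that $\cnt(A)=\cnt(B)$ when $B$ is lonely and $R$ is $\Gamma$-simple. Both centers are graded.

Let $z\in\cnt(B)$ be homogeneous. It commutes with $B_{\be_i}$ and with $t_i^{-1}B_{\be_i}\subseteq R$, so $(zt_i^{-1}-t_i^{-1}z)B_{\be_i}=0$. By \eqref{eq.faithful}, $z$ commutes with each $t_i$, and thus $z\in\cnt(A)$.

Now let $0\ne r\bt^\balpha\in\cnt(A)$. Commuting with the $t_i$ gives $\sigma_i(r)\in\kk^\times r$, so $Rr$ is $\Gamma$-invariant and $r$ is a unit. Commuting with $R$ then gives $\bsigma^\balpha=\id$, and hence $\sigma_i^{\alpha_i}(H_iJ_i)=H_iJ_i$ for all $i$. As $B$ is lonely, $H_i=J_i=R$ whenever $\alpha_i\ne0$. Therefore $I^{(\balpha)}=R$ and $r\bt^\balpha\in\cnt(B)$.
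\end{proof}

We end by removing the domain hypothesis, a problem raised at the start of \cite[Section 5]{GRW}.

\begin{proposition}\label{prop.general}
Theorems \ref{thm.simple} and \ref{thm.lonely} and Corollary \ref{cor.simple} hold for every nonzero commutative algebra $R$.
\end{proposition}
\begin{proof}
Wherever those proofs invoke \eqref{eq.faithful}, the ring $R$ is assumed to be $\Gamma$-simple. So it is enough to derive \eqref{eq.faithful} from $\Gamma$-simplicity.

Suppose that the annihilator $\fra$ of $J_i$ is nonzero. It is invariant under $\sigma_j$ for $j\ne i$, so $\sum_{\ell\in\ZZ}\sigma_i^\ell(\fra)=R$. Taking finitely many summands and translating, we get $\sum_{0\le\ell<k}\sigma_i^\ell(\fra)=R$ for some $k>0$. Each of these summands annihilates $I_i(0,k)$, so $I_i(0,k)=0$, contrary to Definition \ref{def.BR}. The same argument, with $-k\le\ell<0$ and $I_i(0,-k)$, shows that $H_i$ has zero annihilator. Having zero annihilator is preserved by automorphisms and by products of ideals. Hence $r\bsigma^\balpha(I^{(\bbeta)})\ne0$ for all $r\ne0$ and all $\balpha,\bbeta$, which is \eqref{eq.faithful}.
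\end{proof}

\end{document}
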